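\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\hT}{\hat{\Theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Class-specific block structure in the joint graphical lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint graphical lasso estimates $K$ related Gaussian graphical models on $p$ features. The screening theorems of Danaher, Wang and Witten, and their later extensions, identify the connected components of the union of the $K$ estimated networks. We study the components of each network separately, which can be far smaller. For any $K$, any norm penalty and a different partition in each class, we give a necessary and sufficient condition for the between-block covariances to force a block diagonal solution. We show that these covariances do not in general determine the components of a single network, and that finding those components is P-hard. We then show that small components can be exploited even when screening cannot see them. After one pass over the covariance matrices, the fused and group graphical lasso can be solved to accuracy $\varepsilon$ in $O(Kpm^2)$ expected operations, up to a factor polynomial in $K$, a condition number and $\log(p/\varepsilon)$. Here $m$ is the unknown size of the largest component of any one network.

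\medskip\noindent
{\bf Keywords}: connected components; fused lasso; graphical lasso; group lasso; screening; sketching
\end{abstract}

\section{Introduction}

A Gaussian graphical model joins two of its $p$ features by an edge when the corresponding element of the inverse covariance matrix is nonzero. The graphical lasso estimates this matrix by $\ell_1$-penalized maximum likelihood, and standard solvers need $O(p^3)$ operations per iteration. Witten et al.\ (2011) and Mazumder and Hastie (2012) showed that the connected components of the estimate can be found in advance, by thresholding the empirical covariance matrix. Each component can then be fitted separately.

For observations from $K$ related classes, Danaher et al.\ (2014) introduced the \emph{joint graphical lasso} (JGL), in a fused form (FGL) and a group form (GGL). Their main theorems give necessary and sufficient conditions for two sets of features to be disconnected \emph{in all $K$ estimated networks at once}, for FGL with $K=2$ and for GGL with any $K$. The case of FGL with $K>2$ has since been settled (Zhu et al., 2014; Wang et al., 2026). These results describe the union of the networks. However, the expensive step in fitting JGL is an eigendecomposition within each class, and its cost depends on the components of that class alone. For GGL, Tang et al.\ (2015) gave a sufficient condition for class-specific blocks, together with a different necessary condition.

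In this paper, we obtain three results on class-specific blocks.
\begin{enumerate}
\item We determine exactly what the between-block covariances imply when each class has its own partition (Theorem \ref{thm1}). When the partitions coincide, this gives back the theorems for the union. Otherwise it yields a new rule for FGL, and shows that this rule and that of Tang et al.\ are the best of their kind.
\item One would most like a thresholding rule that is exact for each network. We prove that there is none, for either penalty and any $K\ge2$ (Theorem \ref{thm2}).
\item We give an algorithm whose cost is nevertheless governed by the true components of the individual networks (Theorem \ref{thm3}).
\end{enumerate}

A toy example shows what the last result adds. Take a path on $p$ features, and give its edges to two classes in the order $1,1,2,2,1,1,\ldots$. In Appendix 1 we construct data for which these are the estimated networks. Every component has at most three features. Yet the union is connected, and even the optimal rule in (a) returns one block of size $p$ in each class. Screening therefore leaves an $O(p^3)$ eigendecomposition in every iteration. Our algorithm needs $O(p^2+p\,\mathrm{polylog}(p/\varepsilon))$ expected operations in total.

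Section \ref{setup} sets out the problem. Section \ref{screen} treats screening and its limits, and Section \ref{alg} presents the algorithm. Earlier work is compared in Section \ref{related}, and Section \ref{disc} discusses what remains open. The proofs are in the appendices.

\section{The joint graphical lasso with class-specific blocks}\label{setup}

Write $[K]=\{1,\ldots,K\}$. For a tuple $\Theta=(\Theta^{(1)},\ldots,\Theta^{(K)})$ of symmetric $p\times p$ matrices, $\Theta_{ij}\in\R^K$ collects the $(i,j)$ elements, and $\|\Theta\|_F^2=\sum_k\|\Theta^{(k)}\|_F^2$. For $\theta\in\R^K$ and $Z\subseteq[K]$, the vector $\theta_Z$ agrees with $\theta$ on $Z$ and is zero elsewhere. The all-ones vector is $\one$, and $e_k$ is a coordinate vector.

\subsection{The general formulation}

Let $S^{(1)},\ldots,S^{(K)}$ be positive semidefinite $p\times p$ matrices with positive diagonals, where $p\ge2$, and let $n_1,\ldots,n_K$ be positive weights. Let $\Omega$ be a norm and $\Omega_0$ a seminorm on $\R^K$. Put $\Omega_{ij}=\Omega$ for $i\ne j$ and $\Omega_{ii}=\Omega_0$, and define
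\[
a_{ij}=(n_1S^{(1)}_{ij},\ldots,n_KS^{(K)}_{ij}),\qquad g_{ij}(\theta)=\ip{a_{ij}}{\theta}+\Omega_{ij}(\theta).
\]
The JGL estimate $\hT$ is the unique minimizer, over positive definite tuples, of
\begin{equation}\label{jgl}
-\sum_{k=1}^K n_k\log\det\Theta^{(k)}+\sum_{i,j}g_{ij}(\Theta_{ij}).
\end{equation}
The $k$th network joins $i\neq j$ when $\hT^{(k)}_{ij}\ne0$.

A \emph{block structure} $\cP=(\cP_1,\ldots,\cP_K)$ consists of one partition of the features for each class. Let $Z_{ij}$ be the set of classes whose partition separates $i$ from $j$. The $(i,j)$ element of class $k$ is \emph{between-block} if $k\in Z_{ij}$, and \emph{within-block} otherwise. A tuple \emph{respects} $\cP$ if its between-block elements vanish.

\subsection{The fused and group penalties}

For tuning parameters $\lambda_1,\lambda_2>0$, the penalties of Danaher et al.\ (2014) are
\begin{align*}
\text{FGL:}\quad&\Omega(\theta)=\lambda_1\|\theta\|_1+\Omega_0(\theta),&&\Omega_0(\theta)=\lambda_2\sum_{k<l}|\theta_k-\theta_l|;\\
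\text{GGL:}\quad&\Omega(\theta)=\lambda_1\|\theta\|_1+\lambda_2\|\theta\|_2,&&\Omega_0=0.
\end{align*}

\section{Class-specific screening for FGL and GGL}\label{screen}

\subsection{The optimal screening rule}

A screening rule certifies a block structure by inspecting the between-block covariances. Given those elements of $S$, a \emph{completion} is a choice of the within-block elements that makes every $S^{(k)}$ positive semidefinite with positive diagonal. The results of this subsection are proven in Appendix 1.

\begin{theorem}\label{thm1}
Fix a block structure $\cP$ and the between-block elements of $S$.
\begin{enumerate}
\item $\hT$ respects $\cP$ for \emph{every} completion if and only if, for all $i\ne j$ and with $Z=Z_{ij}$,
\begin{equation}\label{safe}
\ip{a_{ij}}{\theta_Z}+\Omega(\theta)\ge\Omega(\theta_{Z^c})\quad\text{for all }\theta\in\R^K.
\end{equation}
\item $\hT$ respects $\cP$ for \emph{some} completion if and only if, for all $i\ne j$ and with $Z=Z_{ij}$,
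\begin{equation}\label{poss}
\ip{a_{ij}}{\theta_Z}+\Omega(\theta_Z)\ge0\quad\text{for all }\theta\in\R^K.
\end{equation}
\item For a given $Z$, conditions \eqref{safe} and \eqref{poss} hold for the same vectors $a_{ij}$ if and only if $\Omega(\theta)=\Omega(\theta_Z)+\Omega(\theta_{Z^c})$ for all $\theta$.
\end{enumerate}
\end{theorem}

We call $\cP$ \emph{safe} if it meets the condition in (a).

\begin{corollary}\label{cor}
For FGL, conditions \eqref{safe} and \eqref{poss} are equivalent, respectively, to
\begin{align}
\Big|\sum_{k\in A}n_kS^{(k)}_{ij}\Big|&\le|A|\{\lambda_1+\lambda_2(2|Z|-K-|A|)\}&&\text{for all }A\subseteq Z,\label{fglsafe}\\
\Big|\sum_{k\in A}n_kS^{(k)}_{ij}\Big|&\le|A|\{\lambda_1+\lambda_2(K-|A|)\}&&\text{for all }A\subseteq Z.\label{fglposs}
\end{align}
For GGL, \eqref{poss} is equivalent to $\sum_{k\in Z}(|n_kS^{(k)}_{ij}|-\lambda_1)_+^2\le\lambda_2^2$. So is \eqref{safe} if $Z=[K]$. If $Z\ne[K]$, then \eqref{safe} is equivalent to $|n_kS^{(k)}_{ij}|\le\lambda_1$ for all $k\in Z$.
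\end{corollary}

When all classes share one partition, each $Z_{ij}$ is $\emptyset$ or $[K]$, and the two conditions agree. We then recover Theorems 1 and 2 of Danaher et al.\ (2014), and the extension of the former to $K>2$.

For FGL, the following procedure finds a safe structure that refines every other safe structure, in $O(K^2p^2)$ operations.
\begin{enumerate}
\item In each class, start with every feature in its own block.
\item While some pair $(i,j)$ violates \eqref{fglsafe}, take a smallest violating set $A$, and merge the blocks of $i$ and $j$ in every class of $A$.
\end{enumerate}

\subsection{No thresholding rule is exact for a single network}

By Theorem \ref{thm1}(c), the gap between \eqref{safe} and \eqref{poss} is present whenever the penalty couples $Z$ to the other classes. One might hope to close it by inspecting more of the data. The next result, proven in Appendix 2, limits what this can achieve.

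\begin{theorem}\label{thm2}
Consider FGL or GGL with any fixed $K\ge2$, fixed rational $\lambda_1,\lambda_2>0$, and $n_1=\cdots=n_K=1$. Let $C_1,C_2$ denote a partition of the features.
\begin{enumerate}
\item Already for $p=4$, the elements $S^{(k)}_{ij}$ with $i\in C_1$, $j\in C_2$, $k\in[K]$ do not in general determine whether $C_1$ is disconnected from $C_2$ in the first network.
\item Given $C_1$, $C_2$ and rational positive definite $S^{(1)},\ldots,S^{(K)}$, deciding this is P-hard under logarithmic-space reductions. So is deciding whether the first network has any edge.
\end{enumerate}
\end{theorem}

Thresholding followed by a search for connected components lies in NC: it takes polylogarithmic time on polynomially many processors. Unless $\mathrm{P}=\mathrm{NC}$, no procedure in this class finds the components of a single network, even if it reads all of the data.

\section{An algorithm that adapts to the components of each network}\label{alg}

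Let $p_{k1},p_{k2},\ldots$ be the sizes of the components of the $k$th network, and put
\[
m=\max_{k,r}p_{kr},\qquad s=\sum_{k,r}p_{kr}^2,\qquad\text{so that }Kp\le s\le Kpm.
\]
Let $\kappa\ge2$ be the smallest number such that all eigenvalues of all $\hT^{(k)}$, and all ratios $n_k/n_l$, lie in $[1/\kappa,\kappa]$. We charge unit cost for real arithmetic, elementary functions and random draws, and $O(d^3)$ for a $d\times d$ eigendecomposition.

\begin{theorem}\label{thm3}
Consider FGL or GGL with any $K\ge2$, and let $0<\varepsilon\le1/2$. There is a randomized algorithm, given none of $m$, $s$ and $\kappa$, whose output is always a positive definite tuple $\tilde\Theta$ with $\|\tilde\Theta-\hT\|_F\le\varepsilon$. Its expected number of operations is
\begin{equation}\label{cost}
O\big(p^2K\log K+ms\,\{K\kappa\log(p/\varepsilon)\}^c\big),
\end{equation}
where $c$ is an absolute constant.
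\end{theorem}

The proof is in Appendix 3. If $2\varepsilon$ is below the smallest nonzero $|\hT^{(k)}_{ij}|$, then thresholding $\tilde\Theta$ at $\varepsilon$ gives every network, and hence its components, exactly.

If the components were known, one round of eigendecompositions would cost about $\sum_{k,r}p_{kr}^3$. This has the same order as $ms$ when the components have comparable sizes. For GGL with all $S^{(k)}_{ii}=1$, we also show that
\begin{equation}\label{kappa}
\kappa\le\max\{2,\ m,\ 1+mn_{\max}/\lambda_1,\ n_{\max}/n_{\min}\},
\end{equation}
so in that case $\kappa$ hides no further dependence on $p$.

\subsection{A sparse fixed point}

Divide \eqref{jgl} by $n_{\max}$, so that $1/\kappa\le n_k\le1$, and put $\mu_k=2\sqrt{n_k}$. Define maps on tuples by
\[
\Phi(X)^{(k)}=\{(X^{(k)})^2+\mu_k^2I\}^{1/2},\qquad
R(Y)_{ij}=2\arg\min_{z\in\R^K}\big\{\tfrac12\|z-Y_{ij}\|_2^2+g_{ij}(z)\big\}-Y_{ij}.
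\]
One evaluation of $R(Y)_{ij}$ costs $O(K\log K)$ (Danaher et al., 2014, Section 3.2). Let
\[
X_*^{(k)}=\hT^{(k)}-n_k(\hT^{(k)})^{-1},\qquad Y_*^{(k)}=\hT^{(k)}+n_k(\hT^{(k)})^{-1}.
\]
Then $\Phi(X_*)=Y_*$, and the optimality conditions \eqref{kkt} give $R(Y_*)=X_*$. Iterating $R\circ\Phi$ is the Peaceman--Rachford method.

Both $X_*$ and $Y_*$ respect the components of the individual networks, but the iterates need not. We therefore keep the iterates sparse, and apply $\Phi$ approximately without an eigendecomposition. To do so, we replace $(x^2+\mu^2)^{1/2}$ by the rational function
\begin{equation}\label{rat}
F_\mu(x)=\frac1N\sum_{l=1}^N\frac{\mu(\mu^2+x^2)}{\mu^2+x^2\cos^2\phi_l},\qquad\phi_l=\frac{(2l-1)\pi}{4N},
\end{equation}
and write $F(X)^{(k)}=F_{\mu_k}(X^{(k)})$.

\subsection{The algorithm}

First, in one pass, list the pairs $(i,j)$ with $R(0)_{ij}\ne0$. From then on, $R(Y)$ needs to be evaluated only at listed pairs and at pairs with $Y_{ij}\ne0$.

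A \emph{trial} uses guessed values of $m$, $s$ and $\kappa$. From these it sets
\[
\delta_*=\frac{\varepsilon}{10\kappa^3\sqrt s},\qquad\eta=\frac1{50N^2},\qquad\zeta=\frac{\eta\delta_*}{2p\sqrt K},\qquad\delta_t=(1-\eta)^t\kappa\sqrt{Kp},
\]
where $N$ is the least integer satisfying
\begin{equation}\label{N}
N\ge\kappa\quad\text{and}\quad4\kappa\sqrt{Kp}\,\exp(-4N\kappa^{-3/2})\le\delta_*/(50N^2).
\end{equation}
Let $H_\tau$ set to zero all scalar elements of absolute value at most $\tau$.

\begin{center}\textbf{One trial of the sparse algorithm for JGL}\end{center}
\begin{enumerate}
\item Set $X_0=0$.
\item For $t=0,1,\ldots$, while $\delta_t>\delta_*$:
\begin{enumerate}
\item In each class, compute a sparse approximation $Y_t^{(k)}$ to $F(X_t)^{(k)}$ from its products with random vectors (Lemmas \ref{solve} and \ref{sketch}, with parameters $m,\eta,\zeta$).
\item Set $X_{t+1}=H_{\eta\delta_t/\sqrt s}(R(Y_t))$.
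\end{enumerate}
\item Apply $H_{\delta_*}$ to the last iterate, and call the result $\tilde X$. Eigendecompose each connected component of each $\tilde X^{(k)}$, to obtain $\Phi(\tilde X)$ and the largest absolute eigenvalue $b$.
\item Accept, and return $\tilde\Theta=\{\tilde X+\Phi(\tilde X)\}/2$, if
\begin{equation}\label{test}
\|\tilde X-R(\Phi(\tilde X))\|_F\le\omega\varepsilon,\qquad\text{where }\omega=\frac{2n_{\min}}{(b+1)^2+4}.
\end{equation}
\end{enumerate}

The full algorithm proceeds in rounds $j=1,2,\ldots$. Round $j$ runs a fresh trial for each guess in $\{2,4,\ldots,2^j\}^3$, abandoning it after $2^j$ operations. The algorithm stops at the first acceptance.

\section{Relationship to previous proposals}\label{related}

For a partition shared by all classes, exact rules are known for the sequential fused penalty (Yang et al., 2015) and for more general fusion penalties (Zhu et al., 2014). Wang et al.\ (2026) prove the case $Z=[K]$ of \eqref{fglposs}. Mohan et al.\ (2014) and Vu (2018) study shared blocks under broad families of penalties. The comparison of a solution with its block diagonal part, which we use for sufficiency in Theorem \ref{thm1}(a), is a standard device in this literature.

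The closest work is that of Tang et al.\ (2015), who introduced class-specific screening. The sufficiency of the GGL form of \eqref{safe} is their result, and our merging procedure is modelled on theirs. They also proved a necessary condition involving $\hT$, and remarked that their idea should extend to the fused penalty. Theorem \ref{thm1} covers all norms and supplies the converse statements. The example of Appendix 1 shows that Theorem \ref{thm3} can succeed where all of these rules return a single block.

Theorem \ref{thm2} reduces from the circuit value problem (Ladner, 1975), in the spirit of the P-hardness of linear programming (Dobkin et al., 1979).

The ingredients of Section \ref{alg} are known individually. The splitting method is analysed by Lions and Mercier (1979), and \eqref{rat} comes from a classical Pad\'e approximation (Higham, 2008, Chapter 5). Hard thresholding with extra room in the support is used by Jain et al.\ (2014). Lemma \ref{solve} applies randomized coordinate descent (Leventhal and Lewis, 2010). Lemma \ref{sketch} adapts the CountSketch (Charikar et al., 2004) and the digit tests of Cormode and Muthukrishnan (2005). Park and Nakatsukasa (2023) recover a matrix function row by row from matrix-vector products. Our contribution is to combine these tools into a globally contracting iteration for JGL with the cost \eqref{cost}.

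\section{Discussion}\label{disc}

Thresholding determines the components of the union of the JGL networks, but not those of a single network. We have identified what can be certified from the between-block covariances, and shown that small components can be exploited without such a certificate.

Theorem \ref{thm3} has two limitations. First, our proof gives a large exponent $c$. The result is a complexity bound, and we make no claim about practical speed. Second, the ideal bound would be $V=Kp^2+M$, where $M=\sum_{k,r}p_{kr}^3$. Up to the factor $\{K\kappa\log(p/\varepsilon)\}^c$, we attain it when $m\le\sqrt p$ or when the components have comparable sizes. In general, the inequalities $m\le M^{1/3}$ and $s\le(KpM)^{1/2}$ give only $ms\le K^{1/4}V^{13/12}$. We do not know whether $ms$ can always be replaced by $M$.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
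\item Charikar, M., Chen, K. and Farach-Colton, M. (2004). Finding frequent items in data streams. \emph{Theoret. Comput. Sci.} 312, 3--15.
\item Cormode, G. and Muthukrishnan, S. (2005). What's hot and what's not: tracking most frequent items dynamically. \emph{ACM Trans. Database Syst.} 30, 249--278.
\item Danaher, P., Wang, P. and Witten, D. M. (2014). The joint graphical lasso for inverse covariance estimation across multiple classes. \emph{J. R. Statist. Soc. B} 76, 373--397. arXiv:1111.0324.
\item Dobkin, D., Lipton, R. J. and Reiss, S. (1979). Linear programming is log-space hard for P. \emph{Inform. Process. Lett.} 8, 96--97.
\item Higham, N. J. (2008). \emph{Functions of Matrices: Theory and Computation}. SIAM.
\item Jain, P., Tewari, A. and Kar, P. (2014). On iterative hard thresholding methods for high-dimensional M-estimation. \emph{Adv. Neural Inf. Process. Syst.} 27.
\item Ladner, R. E. (1975). The circuit value problem is log space complete for P. \emph{SIGACT News} 7, 18--20.
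\item Leventhal, D. and Lewis, A. S. (2010). Randomized methods for linear constraints: convergence rates and conditioning. \emph{Math. Oper. Res.} 35, 641--654.
\item Lions, P.-L. and Mercier, B. (1979). Splitting algorithms for the sum of two nonlinear operators. \emph{SIAM J. Numer. Anal.} 16, 964--979.
\item Mazumder, R. and Hastie, T. (2012). Exact covariance thresholding into connected components for large-scale graphical lasso. \emph{J. Mach. Learn. Res.} 13, 781--794.
\item Mohan, K., London, P., Fazel, M., Witten, D. and Lee, S.-I. (2014). Node-based learning of multiple Gaussian graphical models. \emph{J. Mach. Learn. Res.} 15, 445--488.
\item Park, T. and Nakatsukasa, Y. (2023). Approximating sparse matrices and their functions using matrix-vector products. arXiv:2310.05625.
\item Tang, Q., Yang, C., Peng, J. and Xu, J. (2015). Exact hybrid covariance thresholding for joint graphical lasso. arXiv:1503.02128.
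\item Vu, V. Q. (2018). Group invariance and computational sufficiency. arXiv:1807.05985.
\item Wang, H., Liu, Y. and Liu, Y.-J. (2026). A semismooth Newton-based proximal augmented Lagrangian method for joint estimation of multiple Gaussian graphical models with clustered structure. arXiv:2606.14041.
\item Witten, D. M., Friedman, J. H. and Simon, N. (2011). New insights and faster computations for the graphical lasso. \emph{J. Comput. Graph. Statist.} 20, 892--900.
\item Yang, S., Lu, Z., Shen, X., Wonka, P. and Ye, J. (2015). Fused multiple graphical lasso. \emph{SIAM J. Optim.} 25, 916--943.
\item Zhu, Y., Shen, X. and Pan, W. (2014). Structural pursuit over multiple undirected graphs. \emph{J. Amer. Statist. Assoc.} 109, 1683--1696.
\end{list}}

\section*{Appendix 1: Proof of Theorem \ref{thm1} and its consequences}

\subsection*{Preliminaries}

For small $t>0$, the matrices $S_t^{(k)}=(1-t)S^{(k)}+t\,\mathrm{diag}(S^{(k)})$ are positive definite. Since $\Omega$ is a norm, \eqref{jgl} is at least $\sum_kn_k\{\tr(S_t^{(k)}\Theta^{(k)})-\log\det\Theta^{(k)}\}$ once $t$ is small enough. Hence a minimizer exists, and it is unique by strict convexity.

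For a positive definite tuple $\Theta$, write $W^{(k)}=(\Theta^{(k)})^{-1}$. Then $\Theta=\hT$ if and only if
\begin{equation}\label{kkt}
(n_kW^{(k)}_{ij})_{k\in[K]}-a_{ij}\in\partial\Omega_{ij}(\Theta_{ij})\quad\text{for all }i,j.
\end{equation}
The subdifferentials are unchanged by positive scaling of the argument. Every $\partial\Omega(\theta)$ is contained in
\[
B=\partial\Omega(0)=\{\gamma:\ip{\gamma}{v}\le\Omega(v)\text{ for all }v\}.
\]

\begin{lemma}\label{restricted}
Let $\Theta$ be positive definite and respect $\cP$. Suppose that a tuple $\Gamma$ has $\Gamma_{ij}\in\partial\Omega_{ij}(\Theta_{ij})$ for all $i,j$, and that $n_k(W^{(k)}_{ij}-S^{(k)}_{ij})=\Gamma^{(k)}_{ij}$ at all within-block elements. If $\hT$ respects $\cP$, then $\hT=\Theta$.
\end{lemma}
\begin{proof}
At $\Theta$, the objective has a subgradient whose within-block elements vanish. So $\Theta$ minimizes it among the tuples that respect $\cP$, and strict convexity gives the claim.
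\end{proof}

\subsection*{Proof of Theorem \ref{thm1}}

\emph{Part (a).} Assume \eqref{safe}, and set the between-block elements of $\hT$ to zero. The matrices remain positive definite. By Fischer's inequality no determinant decreases, and by \eqref{safe} no term $g_{ij}$ increases. By uniqueness, $\hT$ is unchanged, so it respects $\cP$.

Conversely, suppose that \eqref{safe} fails for a pair $(i,j)$ and a vector $\theta$. Scale $\theta$ so that $u=\theta_{Z^c}$ has $\|u\|_\infty\le1/2$. The tuple
\[
\Theta^{(k)}=t^{-1}\{I+u_k(e_ie_j^T+e_je_i^T)\}
\]
respects $\cP$, and $W^{(k)}\succeq(2t/3)I$. Choose a tuple $\Gamma$ of subgradients at $\Theta$ that does not depend on $t$. Give $S^{(k)}$ the within-block elements of $W^{(k)}-\Gamma^{(k)}/n_k$. Then $S^{(k)}-W^{(k)}$ does not depend on $t$, so this is a completion for large $t$.

If $\hT$ respected $\cP$, Lemma \ref{restricted} would give $\hT=\Theta$. By \eqref{kkt}, some $\gamma\in\partial\Omega(u)$ would then agree with $-a_{ij}$ on $Z$. It would follow that
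\[
\Omega(\theta)\ge\Omega(u)+\ip{\gamma}{\theta-u}=\Omega(\theta_{Z^c})-\ip{a_{ij}}{\theta_Z},
\]
contrary to the choice of $\theta$.

\emph{Part (b).} If $\hT$ respects $\cP$, so does its inverse. By \eqref{kkt}, some element of $B$ agrees with $-a_{ij}$ on $Z_{ij}$, which gives \eqref{poss}. Conversely, under \eqref{poss} the Hahn--Banach theorem provides vectors $\Gamma_{ij}=\Gamma_{ji}\in B$ that agree with $-a_{ij}$ on $Z_{ij}$. Take $\Gamma_{ii}\in\partial\Omega_0(\one)$. For large $t$, the matrices $S^{(k)}=tI-\Gamma^{(k)}/n_k$ form a completion, and $\Theta^{(k)}=I/t$ satisfies \eqref{kkt}.

\emph{Part (c).} If $\Omega$ splits as stated, the conditions are identical. Conversely, fix $\theta$ and take $-a_{ij}\in\partial\Omega(\theta_Z)$. Then \eqref{poss} holds and $\ip{a_{ij}}{\theta_Z}=-\Omega(\theta_Z)$. If \eqref{safe} also holds, then $\Omega(\theta)\ge\Omega(\theta_Z)+\Omega(\theta_{Z^c})$. The triangle inequality gives equality. \qed

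\subsection*{Proof of Corollary \ref{cor}}

Write $a=a_{ij}$. For FGL and $v$ supported on $Z$, define
\[
\psi_\pm(v)=\ip av+(\lambda_1\pm\lambda_2|Z^c|)\|v\|_1+\lambda_2\sum_{k<l;\ k,l\in Z}|v_k-v_l|.
\]
Term by term, $\psi_\pm(v)=\int_0^\infty\{\psi_\pm(\one_{\{v>t\}})+\psi_\pm(-\one_{\{v<-t\}})\}\,dt$. So each function is nonnegative if and only if it is nonnegative at $\one_A$ and $-\one_A$ for all $A\subseteq Z$. This gives \eqref{fglsafe} for $\psi_-$ and \eqref{fglposs} for $\psi_+$.

Condition \eqref{poss} says that $\psi_+\ge0$. Since $|\theta_k-\theta_l|-|\theta_l|\ge-|\theta_k|$, we also have
\begin{equation}\label{psi}
\ip a{\theta_Z}+\Omega(\theta)-\Omega(\theta_{Z^c})\ge\psi_-(\theta_Z),\quad\text{with equality at }\theta=\pm\one_{A\cup Z^c}.
\end{equation}
Hence \eqref{safe} is equivalent to $\psi_-\ge0$.

For GGL, \eqref{poss} says that $\sum_{k\in Z}(|a_k|-\lambda_1)|v_k|\le\lambda_2\|v\|_2$ for all $v$ supported on $Z$. The Cauchy--Schwarz inequality and its equality case give the stated form. Now suppose that some $l\notin Z$. For $k\in Z$, putting $\theta=\pm e_k+te_l$ in \eqref{safe} and letting $t\to\infty$ gives $|a_k|\le\lambda_1$. The converse holds because $\|\theta\|_2\ge\|\theta_{Z^c}\|_2$. \qed

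\subsection*{The merging procedure}

Suppose that the current structure refines a safe structure $\cP'$. At the chosen pair, their separating sets satisfy $Z'\subseteq Z$. By the equality in \eqref{psi}, the set $A$ violates \eqref{fglsafe} exactly when $g_{ij}(\sigma\one_{A\cup Z^c})<g_{ij}(\sigma\one_{Z^c})$ for some sign $\sigma$. Safety of $\cP'$ gives
\[
g_{ij}(\sigma\one_{(A\setminus Z')\cup Z^c})\le g_{ij}(\sigma\one_{A\cup Z^c}).
\]
Thus $A\setminus Z'$ also violates \eqref{fglsafe}, and minimality forces $A\cap Z'=\emptyset$. The merged structure therefore still refines $\cP'$.

For each size $|A|$, only the largest and the smallest coordinates of $a_{ij}$ in $Z$ need to be summed. After sorting $a_{ij}$ once, a test costs $O(K)$. A pair is retested only when $Z_{ij}$ shrinks, which happens at most $K$ times. The total is $O(K^2p^2)$.

\subsection*{The toy example}

Consider FGL or GGL with $K=2$, $n_1=n_2=1$, fixed $\lambda_1,\lambda_2$, and odd $p\ge5$. Let $A_k$ be the adjacency matrix of the path edges given to class $k$, and let $\Theta^{(k)}=t^{-1}(I+A_k/4)$. Put $\gamma=\Omega(\one)/2$, so that $-\gamma\one\in B$. Set $\Gamma_{ij}=-\gamma\one$ when $|i-j|>1$, and choose any subgradients at $\Theta$ elsewhere, symmetrically.

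The matrix $S^{(k)}=W^{(k)}-\Gamma^{(k)}$ equals $W^{(k)}+\gamma\one\one^T$ plus a tridiagonal matrix with bounded elements. It is therefore positive definite for some $t$ that does not depend on $p$. By \eqref{kkt}, $\hT=\Theta$. So $m=3$, $s=O(p)$ and $\kappa=O(1)$.

Let $\cP$ be safe, so that $W$ respects it. If $|i-j|>1$ and $k\in Z_{ij}$, then $S^{(k)}_{ij}=\gamma$. For FGL, $\gamma=\lambda_1>\lambda_1-\lambda_2$, and for GGL, $\gamma>\lambda_1$. By Corollary \ref{cor}, such a pair cannot be separated in exactly one class. Consecutive odd features are connected in one network, so all odd features share a block in both classes. Each even feature belongs to that block in one class, and is non-adjacent to some odd feature. It therefore belongs to that block in both classes.

\section*{Appendix 2: Proof of Theorem \ref{thm2}}

We let class $K$ evaluate a Boolean circuit, and arrange that class 1 gains an edge exactly when the output is 1.

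\emph{Step 1: circuits.} Evaluating a circuit of AND and NOT gates is P-complete under logarithmic-space reductions (Ladner, 1975). Carry each wire $x$ together with $\bar x=1-x$. Negation swaps the two, while
\[
x\wedge y=(x+y-1)_+,\qquad\overline{x\wedge y}=\bar x+(x+\bar y-1)_+.
\]
After copying wires to make the arguments distinct, the circuit becomes a recursion
\[
z_i=\Big(b_i+\sum_{j\in I_i}z_j\Big)_+\in\{0,1\},\qquad I_i\subseteq\{1,\ldots,i-1\},\quad|I_i|\le2,\quad b_i\in\{-1,0,1\},
\]
for $1\le i<q$, with output $z_{q-1}$. Append one more step with $b_q=-2$ and $I_q=\{q-1\}$, so that $z_q=0$.

\emph{Step 2: a quadratic program.} Let $\alpha$ be the largest power of two not exceeding $\min(2^{-q-2},\lambda_1,\lambda_2/5)$. Define a $q\times q$ matrix by $J_{ij}=J_{ji}=\alpha^{i-j}$ for $j\in I_i$, with zeros elsewhere. Put $Q=I-J$ and $h_i=\alpha^ib_i$. The row sums of $J$ are at most $1/2$. So $Q$ is positive definite, and $Q^{-1}=\sum_{r\ge0}J^r$ has nonnegative elements.

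The minimizer of $\frac12\beta^TQ\beta-h^T\beta$ over $\beta\ge0$ satisfies $\beta=(h+J\beta)_+$. In terms of $x_i=\beta_i/\alpha^i$, this reads
\[
x_i=\Big(b_i+\sum_{j\in I_i}x_j+\sum_{j:\,i\in I_j}\alpha^{2(j-i)}x_j\Big)_+.
\]
Let $E=\max_i|x_i-z_i|$. The last sum is at most $2\alpha^2(1+E)$, so by induction $|x_i-z_i|\le(2^i-1)\,2\alpha^2(1+E)$. Hence $E\le2^{-q-3}(1+E)$, and $E<1/4$. It follows that $\beta_q=0$ and $\beta^TQ\beta\le\|\beta\|_2^2<1$. The slack $r_i=(Q\beta-h)_i$ vanishes when $\beta_i>0$, and always satisfies $0\le r_i\le|h_i|\le2\lambda_1$.

\emph{Step 3: subgradients.} For FGL, $B$ is the sum of the cube $[-\lambda_1,\lambda_1]^K$ and the segments $[-\lambda_2,\lambda_2](e_k-e_l)$, $k<l$. For GGL, it is the sum of that cube and the Euclidean ball of radius $\lambda_2$. Define
\begin{align*}
\text{FGL:}\quad&d_0=\lambda_2(Ke_K-\one),&&d=\lambda_1e_K+d_0,&&f=\lambda_1\one;\\
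\text{GGL:}\quad&d_0=0,&&d=(\lambda_1+\lambda_2)e_K,&&f=\lambda_1\one+\lambda_2(3e_1+4e_K)/5.
\end{align*}
These vectors have three properties.
\begin{itemize}
\item[(i)] $d\in\partial\Omega(e_K)$, and $d_0\in\partial\Omega_0(u\one+ve_K)$ for $u,v>0$.
\item[(ii)] $d-re_K$ and $f-re_K$ lie in $B$ for $0\le r\le2\lambda_1$.
\item[(iii)] If $0<\Delta\le\alpha$, then $f+\Delta e_K\notin B$, but it can be moved into $B$ by changing only its first coordinate.
\end{itemize}
Properties (i) and (ii) are immediate from the definitions. For (iii) under FGL, the coordinate sum exceeds $K\lambda_1$, while $f+\Delta(e_K-e_1)\in B$. Under GGL, the distance to the cube exceeds $\lambda_2$. Replacing the first coordinate by $\lambda_1$ lowers that distance to $4\lambda_2/5+\Delta\le\lambda_2$.

\emph{Step 4: the data.} Label the features $0,1,\ldots,q$. Recalling that $a_{ij}=S_{ij}$, define $S$ symmetrically by
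\begin{align*}
a_{ii}&=2T\one-Te_K-d_0\quad(0\le i\le q),&a_{ij}&=TQ_{ij}e_K-d\quad(1\le i<j\le q),\\
a_{0i}&=-h_ie_K-d\quad(1\le i<q),&a_{0q}&=\tfrac12\alpha^qe_K-f.
\end{align*}
Take $T=Cq$, with a sufficiently large integer $C$ depending only on $K,\lambda_1,\lambda_2$. Each $S^{(k)}$ then has a positive, strictly dominant diagonal, and so is positive definite. The data do not involve $\beta$, and they are computable from the circuit in logarithmic space.

\emph{Step 5: a candidate solution.} Let $\Theta$ have inverses
\[
W^{(k)}=2TI\quad(k<K),\qquad W^{(K)}=\begin{pmatrix}T&-(Q\beta)^T\\-Q\beta&TQ\end{pmatrix}.
\]
The Schur complement $\sigma=T-\beta^TQ\beta/T$ is positive, and
\[
\Theta^{(K)}=\begin{pmatrix}1/\sigma&\beta^T/(T\sigma)\\ \beta/(T\sigma)&Q^{-1}/T+\beta\beta^T/(T^2\sigma)\end{pmatrix}.
\]
This matrix has nonnegative elements and diagonal at least $1/T$.

The left side of \eqref{kkt} equals $d_0$ on the diagonal, $d$ for $1\le i<j\le q$, and $d-r_ie_K$ at $(0,i)$ for $1\le i<q$. By (i) and (ii), \eqref{kkt} holds at all these positions. At the remaining pair, $\Theta_{0q}=0$ and the left side is
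\[
f+\Delta e_K,\qquad\Delta=\alpha^q(x_{q-1}-\tfrac12).
\]

If the output is 0, then $-\alpha\le\Delta<0$, and (ii) gives $\hT=\Theta$. The first network is empty.

If the output is 1, then $0<\Delta\le\alpha$, and (iii) gives $\hT\ne\Theta$. Let $\cP_1$ consist of $C_1=\{0\}$ and $C_2=\{1,\ldots,q\}$, and give every other class a single block. By the second half of (iii), Lemma \ref{restricted} applies to $\Theta$. So $\hT$ does not respect $\cP$, and the first network has an edge between $C_1$ and $C_2$. Since P is closed under complement, this proves (b).

For (a), take $q=3$, $b_1=1$, $I_1=\emptyset$ and $b_2=0$. The choices $I_2=\emptyset$ and $I_2=\{1\}$ give different outputs but the same vectors $a_{01},a_{02},a_{03}$. \qed

\section*{Appendix 3: Proof of Theorem \ref{thm3}}

\subsection*{Preliminaries}

We use two standard facts. First, reflected proximal maps are nonexpansive, so
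\begin{equation}\label{Rlip}
\|R(Y)_{ij}-R(Y')_{ij}\|_2\le\|Y_{ij}-Y'_{ij}\|_2.
\end{equation}
Second, if $f$ is $L$-Lipschitz on an interval containing the spectra of the symmetric matrices $A$ and $A'$, then
\begin{equation}\label{flip}
\|f(A)-f(A')\|_F\le L\|A-A'\|_F.
\end{equation}
Indeed, for orthonormal eigenpairs $(x_i,u_i)$ and $(x'_j,u'_j)$, the square of the left side is $\sum_{i,j}\{f(x_i)-f(x'_j)\}^2\ip{u_i}{u'_j}^2$.

\begin{lemma}\label{ratlem}
The function $F_\mu$ is $\{1-1/(10N^2)\}$-Lipschitz on $\R$. With $y=(x^2+\mu^2)^{1/2}$, it satisfies
\[
0<F_\mu(x)\le2N\mu,\qquad0\le y-F_\mu(x)\le2y\exp(-4N\mu/y).
\]
\end{lemma}
\begin{proof}
Put $u=\mu/y$ and $w=(1-u)/(1+u)$. The Poisson kernel expansion gives
\[
\frac{\mu y}{\mu^2+x^2\cos^2\phi}=\frac{1-w^2}{1+2w\cos2\phi+w^2}=1+2\sum_{j\ge1}(-w)^j\cos2j\phi.
\]
The average of $\cos2j\phi_l$ over $l$ is $(-1)^{j/(2N)}$ if $2N$ divides $j$, and zero otherwise. Therefore
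\[
F_\mu(x)=yh,\qquad h=\frac{1-w^{2N}}{1+w^{2N}}=\tanh(2N\,\mathrm{artanh}\,u)\le\min(1,2Nu),
\]
where the inequality uses subadditivity of $\tanh$ on $[0,\infty)$. Since $w\le e^{-2u}$, both displayed bounds follow.

As a function of $y$, each summand $\mu y^2/(\mu^2\sin^2\phi_l+y^2\cos^2\phi_l)$ of \eqref{rat} increases, while $h$ decreases. Hence $0\le dF_\mu/dy\le h$. Also $|dy/dx|=\sqrt{1-u^2}$, so
\[
|F'_\mu(x)|\le\min\big(\sqrt{1-u^2},\,2Nu\big)\le\frac{2N}{\sqrt{1+4N^2}}\le1-\frac1{10N^2}.\qedhere
\]
\end{proof}

Thresholding may enlarge the spectral norm of an iterate. The cost in the next lemma depends only on row norms, which we can control.

\begin{lemma}\label{solve}
Let $X$ be a symmetric $p\times p$ matrix with $z$ nonzero elements and Euclidean row norms at most $\rho$. Let $v\in\{-1,0,1\}^p$, $0<\mu\le2$ and $0<\zeta,\nu<1$. With probability at least $1-\nu$, one can compute $F_\mu(X)v$ to Euclidean error $\zeta$, at expected cost
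\[
O\Big(N(p+z)\Big(1+\frac{\rho^2}{\mu^2}\Big)\log\frac{Np(2+\rho)}{\mu\zeta\nu}\Big).
\]
\end{lemma}
\begin{proof}
For each $l$, we approximate $u_*=A^{-1}v$, where $A=\mu^2I+X^2\cos^2\phi_l$. Start at $u=0$. Repeatedly choose a uniform index $i$ and subtract $(Au-v)_i/A_{ii}$ from $u_i$. If the vector $Xu$ is maintained, a step has expected cost $O(1+z/p)$.

The error $\mathcal E=(u-u_*)^TA(u-u_*)$ is initially at most $p/\mu^2$, and a step lowers it by $(Au-v)_i^2/A_{ii}$. Since $A\succeq\mu^2I$ and $A_{ii}\le\mu^2+\rho^2$, the expected decrease is at least $\mathcal E/\{p(1+\rho^2/\mu^2)\}$. Moreover, $\|u-u_*\|_2^2\le\mathcal E/\mu^2$.

Finally, average the $N$ approximate solutions and multiply by $\mu(\mu^2I+X^2)$, whose spectral norm is at most $2(4+p\rho^2)$. Markov's inequality and a union bound over $l$ give the result.
\end{proof}

\begin{lemma}\label{sketch}
Let $G$ and $G_*$ be unknown symmetric $p\times p$ matrices, with $G_*$ block diagonal for an unknown partition into blocks of size at most $m$. Let $0<\eta,\nu<1$ and $\Lambda=m\eta^{-2}\log^3(2p/\nu)$. There is a randomized procedure that requests $Gv$, with error at most $\zeta$ per element, for $O(\Lambda)$ vectors $v\in\{-1,0,1\}^p$. With $O(p\Lambda)$ further operations it returns a symmetric $Y$ with $O(p\Lambda)$ nonzero elements. With probability at least $1-\nu$,
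\[
|Y_{ij}|\le|G_{ij}|+\zeta\ \text{ for all }i,j,\qquad\|Y-G_*\|_F\le(1+\eta)\|G-G_*\|_F+2p\zeta.
\]
\end{lemma}
\begin{proof}
Label the indices by strings of $L=\lceil\log_2p\rceil$ binary digits. Put $D=\lceil80(2L+1)m/\eta^2\rceil$ and $r=\lceil8\log(3p^2/\nu)\rceil$.

\emph{The procedure.} Repeat the following $4r$ times independently. Give each index $j$ an independent uniform sign $\sigma_j$ and an independent uniform bucket out of $D$. Each digit position splits a bucket into two halves. Request $G\sum_{j\in J}\sigma_je_j$ for every bucket $J$ and every such half $J$. For each row $i$ and each bucket, form a \emph{candidate} index: at each position, choose the digit whose half has the larger absolute answer in row $i$.

Each repetition provides an estimate of $G_{ij}$, namely $\sigma_j$ times the answer in row $i$ for the bucket of $j$. For $i\le j$, set $Y_{ij}=Y_{ji}=0$ unless $j$ was a candidate in row $i$. If it was, take the interval from the $r$th smallest to the $r$th largest estimate, and let $Y_{ij}=Y_{ji}$ be its point nearest zero. There are $4rD(2L+1)$ requests and at most $4rD$ candidates per row, which gives the stated costs.

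\emph{One element.} Let $t_i$ be the Euclidean norm of the part of row $i$ of $G$ outside the block of $i$, and put $\tau_i=\eta t_i/(3\sqrt m)$. Call a repetition \emph{good} for $(i,j)$ if
\[
\Big|\sum_{l\in J\setminus\{j\}}\sigma_lG_{il}\Big|\le\tau_i
\]
whenever $J$ is the bucket of $j$ or one of its $2L$ halves. An index other than $j$ from the block of $i$ falls in that bucket with probability at most $m/D$. For each $J$, the contribution from outside the block has second moment at most $t_i^2/D$. By Chebyshev's inequality, a repetition is bad with probability at most $m/D+9(2L+1)m/(D\eta^2)\le1/8$.

Suppose first that the answers are exact. Each estimate is then symmetrically distributed about $G_{ij}$. By Hoeffding's inequality, the following all hold except with probability $3e^{-r/8}\le\nu/p^2$: at least $r$ estimates are $\le G_{ij}$, at least $r$ are $\ge G_{ij}$, and fewer than $r$ repetitions are bad. Assume this for all $(i,j)$. The interval then contains $G_{ij}$ and lies within distance $\tau_i$ of it. Its point nearest zero has absolute value at most $|G_{ij}|$, and is within $\tau_i$ of $G_{ij}$. Inexact answers move this point by at most $\zeta$.

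If $|G_{ij}|>2\tau_i+2\zeta$, a good repetition recovers every digit of $j$, so $j$ is a candidate. In all cases, therefore,
\[
|Y_{ij}|\le|G_{ij}|+\zeta,\qquad|Y_{ij}-G_{ij}|\le2\tau_i+2\zeta\qquad(i\le j).
\]

\emph{All elements.} Use the first inequality between blocks, where $G_*$ vanishes, and the second within blocks. This gives
\[
\|Y-G_*\|_F\le\|G-G_*\|_F+2p\zeta+\Big(8m\sum_i\tau_i^2\Big)^{1/2}.
\]
Since $\sum_it_i^2\le\|G-G_*\|_F^2$, the last term is at most $\eta\|G-G_*\|_F$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm3}}

We write $\tilde O$ for a bound that omits a fixed power of $K\kappa\log(p/\varepsilon)$.

\emph{Step 1: every accepted output is correct.} By \eqref{Rlip} and \eqref{flip}, the map $R\circ\Phi$ is nonexpansive. So $\Psi(X)=X-R(\Phi(X))$ is monotone, and $\Psi(X_*)=0$. On the unit Frobenius ball about $\tilde X$, all eigenvalues lie in $[-b-1,b+1]$. On that ball, $R\circ\Phi$ is $(1-\omega)$-Lipschitz.

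Suppose that $E=\|\tilde X-X_*\|_F>0$. Put $U=(\tilde X-X_*)/E$ and $X'=\tilde X-\min(1,E)U$. Then
\[
\|\Psi(\tilde X)\|_F\ge\ip{\Psi(\tilde X)-\Psi(X')}{U}+\ip{\Psi(X')-\Psi(X_*)}{U}\ge\omega\min(1,E).
\]
Thus \eqref{test} implies $E\le\varepsilon$, whatever the guesses were. The function $x\mapsto\{x+(x^2+\mu_k^2)^{1/2}\}/2$ is positive and 1-Lipschitz, and it maps $X_*^{(k)}$ to $\hT^{(k)}$. Hence $\tilde\Theta$ is positive definite and $\|\tilde\Theta-\hT\|_F\le\varepsilon$.

\emph{Step 2: a trial with adequate guesses converges.} In Steps 2 and 3, let $m,s,\kappa$ denote guesses between the true values and twice those values. The tuples $X_*$ and $Y_*$ vanish outside the true blocks, which contain at most $s$ scalar elements. Their matrices have spectral norms at most $\kappa$ and $2\kappa$, respectively. For any tuple $X$,
\begin{equation}\label{hard}
\|H_\tau(X)-X_*\|_F\le\|X-X_*\|_F+\tau\sqrt s,
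\end{equation}
and $H_\tau(X)$ has at most $s+\|X-X_*\|_F^2/\tau^2$ nonzero elements.

Assume that no call to Lemma \ref{solve} or Lemma \ref{sketch} fails. We prove by induction that
\begin{itemize}
\item[(i)] $\|X_t-X_*\|_F\le\delta_t$;
\item[(ii)] $X_t$ has at most $s(1+\eta^{-2})$ nonzero elements;
\item[(iii)] every row of every $X_t^{(k)}$ has norm at most $8N\sqrt K$.
\end{itemize}
All three hold at $t=0$. Suppose that they hold at $t$, and that $\delta_t>\delta_*$. Each eigenvalue $y$ of $Y_*^{(k)}$ has $\mu_k/y\ge\kappa^{-3/2}$. Lemma \ref{ratlem} and \eqref{N} therefore give $\|F(X_*)-Y_*\|_F\le\eta\delta_*$. By Lemma \ref{ratlem} and \eqref{flip},
\[
\|F(X_t)-Y_*\|_F\le(1-5\eta)\delta_t+\eta\delta_*\le(1-4\eta)\delta_t.
\]
Apply Lemma \ref{sketch} in each class, with $G_*=Y_*^{(k)}$. Together with \eqref{Rlip}, it gives
\[
\|R(Y_t)-X_*\|_F\le\|Y_t-Y_*\|_F\le(1+\eta)(1-4\eta)\delta_t+2p\sqrt K\zeta\le(1-2\eta)\delta_t.
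\]
Thresholding at $\tau=\eta\delta_t/\sqrt s$ now yields (i) and (ii) at $t+1$.

The rows of $F(X_t)^{(k)}$ have norm at most $4N$, by Lemma \ref{ratlem}. So those of $Y_t^{(k)}$ have norm at most $4N+\zeta\sqrt p\le5N$, and those of $Y_t^{(k)}-Y_*^{(k)}$ have norm at most $7N$. Summing the squares of \eqref{Rlip} along a row bounds the row norms of $R(Y_t)^{(k)}-X_*^{(k)}$ by $7N\sqrt K$. Since $\kappa\le N$ and thresholding does not increase row norms, (iii) follows.

The last iterate is within $\delta_*$ of $X_*$, so $\tilde X$ vanishes outside the true blocks. By \eqref{hard}, $\|\tilde X-X_*\|_F\le2\sqrt s\,\delta_*\le1$. Hence $b\le\kappa+1$ and $\omega\ge2/(5\kappa^3)$. The trial accepts, because
\[
\|\Psi(\tilde X)\|_F\le2\|\tilde X-X_*\|_F\le4\sqrt s\,\delta_*=\frac{2\varepsilon}{5\kappa^3}\le\omega\varepsilon.
\]

\emph{Step 3: the cost of this trial.} If a pair is separated in every network, then $(X_*)_{ij}=(Y_*)_{ij}=0$, and so $R(0)_{ij}=0$. The initial list therefore has at most $s$ pairs.

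By \eqref{N}, $N=O(\kappa^{3/2}\log(K\kappa p/\varepsilon))$. Thus $1/\eta$ and the number of iterations $t_*$ are $\tilde O(1)$. Take $\nu=1/(16Kt_*)$ in Lemma \ref{sketch}. This fixes the total number $n_*=\tilde O(m)$ of requested products. Take $\nu=1/(16n_*)$ in Lemma \ref{solve}. With probability at least $7/8$, no call fails.

Until a failure occurs, (ii), (iii) and $\mu_k^2\ge4/\kappa$ show that each product has expected cost $\tilde O(s)$. The rest of each iteration, including the evaluation of $R$, costs $\tilde O(pm+s)$. The final eigendecompositions cost $O(\sum_{k,r}p_{kr}^3)=O(ms)$, and the test costs $\tilde O(s)$. By Markov's inequality, there is a number $T_0=\tilde O(ms)$ such that the trial accepts within $T_0$ operations with probability at least $3/4$.

\emph{Step 4: the total cost.} Return to the true values of $m,s,\kappa$, and let $j_0$ be the least integer with $2^{j_0}\ge\max(T_0,2s,2\kappa)$. Every round $j\ge j_0$ includes adequate guesses, and so accepts with probability at least $3/4$. The expected cost of all rounds is of order at most
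\[
\sum_{j\ge1}j^32^j\min(1,4^{j_0-j})=O(j_0^32^{j_0})=\tilde O(ms).
\]
The initial pass costs $O(p^2K\log K)$, which gives \eqref{cost}. \qed

\subsection*{Proof of the bound \eqref{kappa}}

Let $\Theta$, $W$ and $S$ be the restrictions of $\hT^{(k)}$, its inverse and $S^{(k)}$ to one component of the $k$th network. For GGL, \eqref{kkt} gives $W_{ii}=1$. So $|W_{ij}|\le1$, and the eigenvalues of $W$ are at most $m$.

Condition \eqref{kkt} also gives $n_k(W_{ij}-S_{ij})\Theta_{ij}\ge\lambda_1|\Theta_{ij}|$ for $i\ne j$. Summing, and using $\tr(S\Theta)\ge0$, we obtain $\lambda_1\sum_{i\ne j}|\Theta_{ij}|\le n_km$. By symmetry, each row has $\sum_{j:\,j\ne i}|\Theta_{ij}|\le n_km/(2\lambda_1)$. Finally, $\Theta_{ii}=1-\sum_{j:\,j\ne i}W_{ij}\Theta_{ij}$. Gershgorin's theorem now bounds the eigenvalues of $\Theta$ by $1+n_km/\lambda_1$. \qed

\end{document}
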